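\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\mode{\mathsf{mode}}
\newcommand\asto{\xrightarrow{\text{a.s.}}}

\title{Monitoring Event Frequencies: A One-Sided Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monitor with few counters can estimate the frequencies of many events by
counting different events in different parts of its input.
Ferr\`ere, Henzinger, and Kragl used this idea to monitor the mode of a finite
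connected Markov chain with four counters.
Their main result rests on an ergodic theorem for infixes of growing length and
arbitrary position.
We prove that theorem, in full generality, with a single application of Markov's
inequality.
Since frequencies sum to one, it suffices to show that no state is visited too
often, and this requires no information about return times beyond their mean.
The convergence of the monitor then follows in a few lines.
It needs a condition that is missing from the published statement: the original
monitor is correct on aperiodic chains, but fails on a chain of period three.
A small change of schedule makes it correct on all finite connected chains, with
the same four counters.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A runtime monitor sees one execution of a system and has little memory with which
to summarize it.
Even the \emph{mode}, the event seen most often so far, is expensive to track:
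the number of counters needed grows linearly with the alphabet.
Ferr\`ere, Henzinger, and Kragl~\cite{FHK} proved this lower bound and introduced
\emph{limit monitoring} as a way around it.
A limit monitor may err at any given time, but must have the same almost-sure
limit as the statistic it monitors.
Their mode monitor cuts the input into chunks of lengths $1,2,3,\dots$ and compares
only two letters on each chunk.

The main result of~\cite{FHK} is the almost-sure convergence of this monitor over
finite connected Markov chains.
Its substance is an \emph{ergodic theorem over infixes}: if one infix of each length
$n$ is chosen, at any fixed position, then the share of a state $q$ in the $n$'th
infix almost surely tends to the long-run frequency of $q$.
The proof in~\cite{FHK} has four auxiliary results.
They are a fourth-moment law of large numbers for triangular arrays, the finiteness
of the moments of return times (by way of a Tauberian theorem), an estimate for the
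wait until the first visit to $q$, and a lemma that converts errors in time into
errors in the number of visits.

We give a proof that needs none of them.
A state can deviate from its frequency in two ways, and the two are not equally
hard to exclude.
Too few visits can be caused by one long excursion or by a late first visit, so a
direct argument has to control the tails of these times.
Too many visits can only be caused by many excursions that are short on average.
Excursion lengths are nonnegative, so this is exponentially unlikely whatever their
tails, and a late first visit only helps.
Now the harder case never has to be treated:
\emph{if one state is visited too rarely, then another is visited too often.}

The step from the ergodic theorem to the monitor is short, but requires that the
true mode take part in infinitely many comparisons.
On periodic chains this can fail, and the correctness theorem for the monitor
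in~\cite[Section~5.2]{FHK} is then false as stated.
We identify exactly when the monitor finds the mode, and recover the full statement
for a variant of the monitor.

Our contributions are as follows.
\begin{enumerate}
\item We give a short proof of the ergodic theorem over infixes, for every finite
connected chain, initial distribution, and offset function
(Section~\ref{subsec:ergodic}).
\item We deduce the convergence of the mode monitor, give a counterexample of period
three, and repair the monitor (Section~\ref{subsec:mode}).
\item We treat chains without a mode, a case that the definition of limit monitoring
includes and for which~\cite{FHK} gives no argument about the monitor
(Section~\ref{subsec:ties}).
\end{enumerate}

\subsection{Related Work}

In probability theory, sums over infixes are called delayed sums.
The ergodic theorem over infixes is a special case of an earlier result of Wang and
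Yang~\cite[Theorem~1]{WY} on nonhomogeneous chains.
They build exponential variables of mean one and expand them to second order.
This shows that the empirical distribution is asymptotically invariant, and they
conclude by the Ces\`aro convergence of the powers of the transition matrix.

The theorem also follows, by the Borel--Cantelli lemma, from any exponential
deviation bound that is uniform in the initial state.
The work then lies in the proof of that bound.
Such bounds go back at least to Katz and Thomasian~\cite{KT}.
Some proofs are spectral~\cite{Lezaud}; a short recent operator proof is due to
Kachaiev~\cite{Kachaiev}.
Glynn and Ormoneit~\cite{GO} solve Poisson's equation and apply a Hoeffding estimate
to the resulting martingale, under a hypothesis that excludes periodic chains.
The shortest proofs we know that cover all finite connected chains are the following two.
Moulos~\cite{Moulos} bounds the increments of a Doob martingale by hitting times and
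applies Hoeffding's lemma; the expected counts must then still be compared with the
long-run frequencies.
Brandl and Brandt~\cite[Appendix~D]{BB} start from the classical ergodic theorem and
amplify it by a tail estimate over blocks.
Our proof uses no martingale, hitting-time bound, or second-order estimate, and it
assumes no law of large numbers or convergence theorem for Markov chains.
Unlike several of these works, it does not aim at explicit constants.

The tools that we do use are classical.
Counting visits through return times is the textbook approach to the ergodic
theorem~\cite{Norris}.
It is also the approach of~\cite{FHK} and of Rosenberg, Solan, and
Vieille~\cite[Theorem~3]{RSV}, which are the closest to ours; both bound the two
deviations, using higher moments and an estimate for the first visit.
The exponential form of Markov's inequality is the method of
Chernoff~\cite{Chernoff}, and turning upper bounds into limits by conservation of
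mass is a familiar device.
What we add is the observation that this device removes the difficult half of the
return-time argument.
For chains without a mode we adapt the range argument of Kesten, Spitzer, and
Whitman (see~\cite[Section~6.3]{Durrett}).

\section{Definitions}\label{sec:definitions}

We follow the notation of~\cite{FHK}.
For a word $w$ over a finite alphabet $\Sigma$, we write $w_{i..j}$ for the infix
$w_i\cdots w_j$ and $w_{..n}$ for the prefix $w_{1..n}$.
A letter $a$ occurs $|u|_a$ times in a finite word $u$.

\subsection{Probabilistic Generators}

A \emph{Markov chain} has a finite set $Q$ of states, an initial distribution,
transition probabilities, and a labeling $\lambda:Q\to\Sigma$.
All chains in this paper are \emph{connected}: every state can be reached from every
other by transitions of positive probability.
An execution $X_1,X_2,\dots$ generates the random word $w$ with $w_i=\lambda(X_i)$.
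We write $\PP_q$ and $\EE_q$ for the chain started in $q$.

Let $R_q=\min\{i\ge1\mid X_{1+i}=q\}$.
The \emph{expected return time} of $q$ is $m_q=\EE_q(R_q)$, and its \emph{frequency}
is $f_q=1/m_q$.
The frequency of a letter $a$ is $f_a=\sum_{\lambda(q)=a}f_q$.
The proof of the ergodic theorem uses two basic facts.
\begin{enumerate}
\item[(F1)] For any initial distribution, $q$ is almost surely visited infinitely
often.
By the strong Markov property, the gaps between consecutive visits are independent,
and each is distributed as $R_q$ under $\PP_q$~\cite[Section~1.5]{Norris}.
\item[(F2)] The frequencies $f_q$ are positive and sum to one.
This is a consequence of Kac's formula~\cite{Kac}, whose short proof we recall in
Appendix~\ref{app:definitions}.
\end{enumerate}
A third fact is used only for the monitors, to control the states in which chunks begin.
\begin{enumerate}
\item[(F3)] There are a \emph{period} $d\ge1$ and a partition of $Q$ into
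\emph{classes} $Q_0,\dots,Q_{d-1}$ such that all transitions from $Q_i$ lead to
$Q_{(i+1)\bmod d}$.
For $r\in Q_i$ and $q\in Q_j$, we have $\PP_r(X_{1+k}=q)\to d f_q$ as $k\to\infty$
with $k\equiv j-i\pmod d$~\cite[Section~1.8]{Norris}.
\end{enumerate}
The chain is \emph{aperiodic} if $d=1$.

\subsection{Limit Monitors}

A \emph{statistic} is a function $\mu$ on finite words.
It \emph{converges to} $v$ over a chain if $\mu(w_{..n})\to v$ almost surely.
The statistic $\mode$ maps $u$ to $a$ if $|u|_a>|u|_b$ for all $b\ne a$, and to
$\bot$ if there is no such $a$.
A \emph{counter monitor} is a deterministic finite automaton with counters that it
can reset, increment, and compare.
Its output after reading a word defines a statistic.

\begin{definition}[Limit Monitoring~\cite{FHK}]\label{def:limit}
A monitor \emph{limit-monitors} $\mu$ over a chain if, for every value $v$, its
output converges to $v$ exactly when $\mu$ does.
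\end{definition}

\section{Efficient Limit Monitoring}\label{sec:efficient}

We first prove the ergodic theorem, then apply it to chains that have a mode, and
finally turn to chains that have none.

\subsection{The Ergodic Theorem over Infixes}\label{subsec:ergodic}

The example chain of~\cite[Section~5.1]{FHK} has states $x,y,z$ with frequencies
$\frac38,\frac38,\frac14$.
Suppose that $y$ has a share below $\frac38-2\varepsilon$ in some infix.
Then $x$ has a share above $\frac38+\varepsilon$, or $z$ has a share above
$\frac14+\varepsilon$.
So a shortage of $y$ can be excluded without ever asking how long the chain may stay
away from $y$.

For an \emph{offset function} $s:\mathbb N\to\mathbb N$, let $V_q^n$ be the number of
visits to $q$ among $X_{s(n)+1},\dots,X_{s(n)+n}$.

\begin{theorem}[Ergodic Theorem over Infixes]\label{thm:ergodic}
For every finite connected Markov chain, every offset function $s$, and every state
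$q$, we have $V_q^n/n\asto f_q$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Fix a state $q$ and a rational $c>f_q$, and let $\varphi(t)=\EE_q(t^{R_q})$ for
$0<t\le1$.
We have $\varphi(1)=1$, and by monotone convergence the left derivative of $\varphi$
at $1$ is $m_q$.
Thus $\varphi(t)^c/t$ has value $1$ and left derivative $cm_q-1>0$ at $t=1$, and we
can fix $t\in(0,1)$ with
\[
  \rho=\varphi(t)^c/t<1 .
\]
Given $n$, let $k=\lceil cn\rceil$, and let $G_1,G_2,\dots$ be the gaps between
consecutive visits to $q$ in the chain $X_{s(n)+1},X_{s(n)+2},\dots$.
If $V_q^n>k$, then $G_1+\dots+G_k\le n$.
By Markov's inequality and~(F1),
\[
  \PP\bigl(V_q^n>k\bigr)
  \le \PP\bigl(t^{G_1+\dots+G_k}\ge t^n\bigr)
  \le \varphi(t)^k/t^n
  \le \rho^n .
\]
By the Borel--Cantelli lemma, almost surely $V_q^n\le\lceil cn\rceil$ for all large $n$.
There are countably many pairs $(q,c)$, so almost surely $\limsup_n V_q^n/n\le f_q$
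for all states $q$ at once.
Since $\sum_r V_r^n=n$, these upper bounds and~(F2) give
\[
  \liminf_n \frac{V_q^n}{n}
  \ge 1-\sum_{r\ne q}\limsup_n\frac{V_r^n}{n}
  \ge 1-\sum_{r\ne q}f_r=f_q . \qedhere
\]
\end{proof}

Summing over the states with a given label yields the version for letters.

\begin{corollary}\label{cor:ergodic}
For every finite connected Markov chain, offset function $s$, and letter $a$, we have
$|w_{s(n)+1..s(n)+n}|_a/n\asto f_a$ as $n\to\infty$.
\end{corollary}

The choice $s=0$ gives the classical ergodic theorem over prefixes.
The proof also applies unchanged to infixes of any lengths $\ell(n)\ge1$ with
$\sum_n\rho^{\ell(n)}<\infty$ for all $\rho\in(0,1)$.
This is the condition of~\cite{WY}, and it holds whenever $\ell(n)/\log n\to\infty$.

\subsection{Monitoring the Mode}\label{subsec:mode}

We consider two monitors of the same form.
Each outputs a \emph{candidate} $x$, initially $w_1$, and cuts the input into
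consecutive chunks, each with a \emph{contender} $y$.
After a chunk $u$, the candidate stays if $|u|_x>|u|_y$, and is replaced by $y$ otherwise.
\begin{itemize}
\item Monitor $\A$ is Algorithm~1 of~\cite{FHK}.
Its $n$'th chunk has length $n$ and offset $\binom n2$.
The contender is the first letter of the chunk.
\item Monitor $\B$ works in rounds.
For $\Sigma=\{\sigma_1,\dots,\sigma_K\}$, round $n$ has $K$ chunks of length $n$.
The $j$'th of them has offset $K\binom n2+(j-1)n$ and contender $\sigma_j$.
\end{itemize}
Both keep $x$ and $y$ in their finite control.
Their four counters hold the chunk length, the position in the chunk, and the two
letter counts.
Monitor $\B$ combines two ideas that appear separately in~\cite{FHK}: cycling through
the alphabet, and using each chunk length several times.
The following example shows why we need it.

\begin{example}\label{ex:periodic}
Take five states, each labeled by itself, arranged in a cycle of three classes:
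\[
  \{b,b'\}\longrightarrow\{c,c'\}\longrightarrow\{a\}\longrightarrow\{b,b'\}.
\]
Start in $b$, and let each step go to a uniformly chosen state of the next class.
Then $f_a=\frac13$ and the other frequencies are $\frac16$, so $\mode$ converges to $a$.
The letter $a$ occurs exactly at the positions divisible by $3$.
But $\binom n2\bmod 3$ is always $0$ or $1$, so no chunk of $\A$ begins at such a position.
Hence $\A$ never outputs $a$.
\end{example}

The proof in~\cite{FHK} takes it for granted that the mode is almost surely sampled
as a contender.
When a mode exists, the arithmetic obstruction in the example is the only one.
Note that $X_1$ determines the class in which each chunk begins.

\begin{theorem}\label{thm:mode}
Consider a finite connected Markov chain with $f_a>f_b$ for all $b\ne a$.
\begin{enumerate}
\item Both $\mode$ and the output of $\B$ converge to $a$.
\item Given $X_1$, the output of $\A$ converges to $a$ if some chunk begins in a
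class that contains a state labeled $a$.
This always holds if the chain is aperiodic.
If no chunk does, then $\A$ never outputs $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:ergodic} to $s=0$ and to the finitely many offset functions
of $\A$ and $\B$.
Almost surely, $a$ is the mode of all long enough prefixes and chunks.
On such chunks $a$ wins every comparison it enters.
So either monitor settles on $a$, provided that $a$ is the contender infinitely often.
For $\B$ this holds by construction.

For $\A$, suppose that chunk $k$ begins in the class of a state $q$ labeled $a$.
So do the chunks $k+2dj$ for $j\ge1$, because $\binom{k+2dj}2\equiv\binom k2\pmod d$.
The distances between their starting positions tend to infinity.
By~(F3), from some $j$ on, each of them begins in $q$ with probability at least
$f_q/2$, conditional on the states in which the earlier ones begin.
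Hence almost surely infinitely many of them begin in $q$.
If there is no such $k$, then $a$ is never a contender, and thus never the candidate.
\end{proof}

\subsection{Chains without a Mode}\label{subsec:ties}

Definition~\ref{def:limit} also requires that the monitor not converge when $\mode$
does not.
Say that $b$ \emph{matches} $a$ on $u$ if $|u|_b\ge|u|_a$.
The following lemma is proved in Appendix~\ref{app:efficient}; it plays no part in
the results above.

\begin{lemma}\label{lem:ties}
Let $f_b\ge f_a$ and $f_b>0$. Almost surely, $b$ matches $a$
\begin{enumerate}
\item on infinitely many prefixes of length divisible by $D$, for every $D\ge1$; and
\item on infinitely many chunks of $\B$ with contender $b$.
The same holds for $\A$ if the chain is aperiodic.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:limit}
Monitor $\A$ limit-monitors the mode over all aperiodic finite connected Markov chains.
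Monitor $\B$ limit-monitors the mode over all finite connected Markov chains.
\end{theorem}

\begin{proof}
If a single letter has maximal frequency, apply Theorem~\ref{thm:mode}.
Otherwise, for every letter $a$ there is a letter $b\ne a$ of maximal frequency.
By Lemma~\ref{lem:ties}(1), $\mode$ does not converge to $a$.
By Lemma~\ref{lem:ties}(2), neither does the monitor, because the candidate is not
$a$ after a chunk on which the contender $b$ matches $a$.
Finally, neither converges to $\bot$.
The monitor outputs letters, and $\mode$ is a letter at each of the infinitely many
times when the largest letter count increases.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The ergodic theorem over infixes follows from a one-sided bound on visit counts and
the fact that frequencies sum to one.
It yields a four-counter limit monitor for the mode over every finite connected
Markov chain.

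Periodicity is irrelevant to the ergodic theorem, but it matters to a monitor that
samples at fixed positions.
We have not determined how the original monitor behaves on periodic chains without a mode.
Nor have we revisited the monitors of~\cite{FHK} for the median and for frequency formulas.
They rely on the same Corollary~\ref{cor:ergodic}, but need a separate analysis when
the frequencies lie on the boundary of one of their inequalities.

\appendix

\section{Proofs of Section~\ref{sec:definitions}}\label{app:definitions}

\begin{proof}[Proof of (F2), after Kac]
Every finite chain has a stationary distribution $\nu$: take a limit point of the
averages of the distributions of $X_1,\dots,X_n$.
Start the chain in $\nu$, and let $u_j$ be the probability that $X_1,\dots,X_j$ all
differ from $q$.
Then $u_0=1$, and $u_j\to0$ by~(F1).
By stationarity, $u_{j-1}$ is also the probability that $X_2,\dots,X_j$ all differ
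from $q$, so
\[
  u_{j-1}-u_j=\PP(X_1=q\text{ and }X_2,\dots,X_j\ne q)=\nu_q\,\PP_q(R_q\ge j).
\]
Summing over $j\ge1$ gives $1=\nu_q m_q$.
Thus $f_q=\nu_q>0$, and these numbers sum to one.
\end{proof}

\section{Proofs of Section~\ref{sec:efficient}}\label{app:efficient}

\begin{proof}[Proof of Lemma~\ref{lem:ties}(1)]
By conditioning, we may assume that the chain starts in a fixed state $q$.
Let $S_j=|w_{..j}|_b-|w_{..j}|_a$, with $S_0=0$.
Corollary~\ref{cor:ergodic} gives $S_j/j\asto f_b-f_a$, which settles the case $f_b>f_a$.

Let $f_b=f_a$.
The triples $Z_j=(X_{j+1},S_j,j\bmod D)$ form a Markov chain whose transitions are
invariant under shifts of the last two coordinates.
Let $\eta$ be the probability that it never returns to $Z_0=(q,0,0)$.
Call $j\ge0$ \emph{final} if $X_{j+1}=q$ and $Z_i\ne Z_j$ for all $i>j$, and let
$F_n$ be the number of final $j<n$.
By the Markov property, $j$ is final with probability $\eta\,\PP_q(X_{j+1}=q)$.
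So $\EE_q(F_n)/n\to\eta f_q$, by Theorem~\ref{thm:ergodic} and bounded convergence.
On the other hand, distinct final times have distinct triples, so almost surely
\[
  F_n\le D\Bigl(1+2\max_{j<n}|S_j|\Bigr)=o(n).
\]
As $F_n\le n$, this gives $\EE_q(F_n)/n\to0$.
Hence $\eta=0$, and $Z$ almost surely returns to $(q,0,0)$ infinitely often.
At each return, $D$ divides $j$ and $S_j=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ties}(2)]
Condition on $X_1$, and let $n$ range over the positive multiples of $D=2d$.
We choose a state $q$ and chunks $C_n$ of length $n$ as follows.
\begin{itemize}
\item For $\A$, where $d=1$, let $q$ be a state labeled $b$, and let $C_n$ be the
$n$'th chunk.
\item For $\B$, let $q=X_1$, and let $C_n$ be the chunk of round $n$ with contender $b$.
Its offset is divisible by $d$.
\end{itemize}
In both cases $C_n$ begins in the class of $q$, and if it begins in $q$ then its
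contender is $b$.
Let $E_n$ be the event that $C_n$ begins in $q$ and $b$ matches $a$ on $C_n$.
It suffices to show that almost surely infinitely many $E_n$ occur.

Put $\alpha_n=\PP_q(b\text{ matches }a\text{ on }w_{..n})$.
Part~(1) and the Borel--Cantelli lemma force $\sum_n\alpha_n=\infty$.
A chunk of length $n-1$ lies between $C_{n-D}$ and $C_n$.
So by~(F3) and the Markov property, for all large $n$ the event $E_n$ has probability
at least $f_q\alpha_n/2$, conditional on the execution up to the end of $C_{n-D}$.
That part of the execution determines all earlier events $E_{n'}$.
For every large $N$, the probability that no $E_n$ with $n\ge N$ occurs is therefore
at most $\prod_{n\ge N}(1-f_q\alpha_n/2)=0$.
\end{proof}

\end{document}
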